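\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the $\frac{e}{e-1}$ Bound for Patient Queuing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selfish queues that send packets to unreliable servers, each of which tries to clear the oldest packet offered to it. Every queue picks a fixed randomization over the servers so as to minimize its long-run aging rate. Gaitonde and Tardos proved that $\frac{e}{e-1}$ times the capacity needed by a central scheduler keeps every Nash equilibrium of this game stable, and that no smaller factor does. We give a short, self-contained proof of their theorem in its full instance-dependent form, including the almost sure convergence of the aging rates on which it rests.

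We describe the rates as the minimizer of a convex function, and obtain convergence from a one-step second moment estimate. We then show that, at equilibrium, every server used by the fastest-aging queues has the largest marginal value for at least one of them. The bound follows by applying the AM--GM inequality once per server. The proof needs no concentration inequalities, no induction, and no deformation of the equilibrium.
\end{abstract}

\section{Introduction}

The \emph{price of anarchy} \cite{KP99} compares the outcome of selfish behavior with what coordination could achieve. In a queuing system this comparison is complicated by the fact that rounds are linked: a packet that fails today is sent again tomorrow, when it is older and has higher priority. The cost of a strategy is therefore a long-run property of a random process that all the players influence.

Gaitonde and Tardos studied this setting in two papers. In \cite{GT20} they showed that queues running no-regret algorithms are stable when given twice the capacity that a central scheduler needs. In \cite{GT21} they considered \emph{patient} queues, which commit to a fixed randomization and judge it by its long-run effect, and showed that the right factor at Nash equilibrium is $\frac{e}{e-1}\approx 1.58$. Their proof has two substantial parts, a probabilistic analysis that identifies the costs and a deformation argument that bounds the equilibria. In this paper we replace each part by a short direct argument.

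\subsection{Overview of Results and Techniques}

There are $n$ queues with arrival rates $\lambda_i$ and $m$ servers with success probabilities $\mu_j$. The cost of a queue is the linear rate at which the age of its oldest packet grows. The proof has two steps.

\begin{enumerate}
\item \textbf{Asymptotic Growth Rates.} We first determine the costs.

\begin{thm}[Theorem \ref{thm:conv}, informal]
Under any fixed randomizations, the vector of aging rates exists almost surely and is the minimizer $r$ of an explicit strictly convex function.
\end{thm}

In \cite[Sections 3--4 and Appendix C]{GT21}, the rates are defined by a recursive algorithm. Convergence is proved one group of queues at a time, using couplings, tail bounds, and an induction over nested time windows to track the changing priorities. We never track priorities. Serving the oldest packet maximizes the total age of the packets served, and this fact alone shows that a weighted squared distance from the ages to $tr$ grows by at most a constant per step in expectation.

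\item \textbf{Price of Anarchy.} We then bound the equilibria.

\begin{thm}[Main, Theorem \ref{thm:main} and Corollary \ref{cor:main}, informal]
At a Nash equilibrium that is not stable, the fastest-aging queues jointly obtain at least as much service as they would if they all adopted any one common randomization. Consequently, the price of anarchy is exactly $\frac{e}{e-1}$.
\end{thm}

The obstacle is that a queue can lie in many bottleneck sets, and each may block a different deviation. In \cite[Section 5]{GT21}, these sets are arranged into levels and the equilibrium is deformed level by level, with monotonicity checked at intermediate profiles that are not equilibria. We instead choose \emph{one queue for each server}, in such a way that all the bottleneck sets containing this queue agree on the marginal value of that server. The incentives of the chosen queues yield a single threshold, and comparing each server with the threshold proves the bound.
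\end{enumerate}

Section \ref{sec:prelim} defines the model. Section \ref{sec:rates} constructs $r$, Section \ref{sec:conv} proves convergence to it, and Section \ref{sec:poa} proves the main theorem. No result from the literature on these systems is used in the proofs.

\subsection{Related Work}

The model, the theorems and the tight example are due to Gaitonde and Tardos \cite{GT21}. Our numbering and comparisons refer to the arXiv version of November 2020; we have not compared with the text of the journal version \cite{GT23}. We keep from their proof the notion of a tight set, the uncrossing of tight sets (our Lemma \ref{lem:closure} is a form of their Lemma 3.2), and the use of small shifts of probability between two servers. Our choice of one queue per server distills their idea of treating the highest level first, and their proof also ends with AM--GM. What is new is the reduction to Proposition \ref{prop:best} and the threshold argument that takes the place of the deformation.

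We know of no other proof of the $\frac{e}{e-1}$ bound. Fu, Hu and Lin \cite{FHL22} prove a factor of $2$ when each queue can reach only some of the servers. They use the same small shifts, and rely on the tools of \cite{GT21} for the rates. Sentenac, Boursier and Perchet \cite{SBP21} show that cooperative learners are stable with any factor above $1$.

Our treatment of the rates adapts known ideas from \emph{MaxWeight} scheduling. Quadratic drift arguments for MaxWeight go back to Tassiulas and Ephremides \cite{TE92}. Ages serve as weights in \cite{MMAW99}, and a quadratic potential in the ages appears in \cite{GT20}. Shah and Wischik \cite{SW11} and Chan, Armony and Bambos \cite{CAB10} show that backlogs in overloaded MaxWeight systems grow along the solution of a convex program. The function $W$ below is a Lov\'asz extension \cite{Lov83}, and the link between quadratic minimization and successive bottleneck sets is due to Fujishige \cite{Fuj80}; see also \cite{Bac13}. Our contribution here is to observe that the patient queuing system has this structure, and to give a direct proof for it.

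\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $\Delta^{m-1}$ for the set of probability distributions on $[m]$. For a set $S\subseteq[n]$, we write $\one_S$ for its indicator vector, $S-i$ for $S\setminus\{i\}$, and $v(S)=\sum_{i\in S}v_i$ for any $v\in\R^n$. A $\mathrm{Geom}(\lambda)$ random variable takes values in $\{1,2,\ldots\}$ and has mean $1/\lambda$.

\subsection{Queuing Model}

We use the model of \cite[Section 2]{GT21}. The rates are sorted so that $1>\lambda_1\ge\dots\ge\lambda_n>0$ and $1\ge\mu_1\ge\dots\ge\mu_m\ge0$, and we set $\mu_j=0$ for $j>m$. In each step, queue $i$ receives a packet with probability $\lambda_i$, independently of everything else. Its state at time $t$ is the \textbf{timestamp} $\widetilde T^i_t$, the arrival time of its first uncleared packet, which lies in the future if the queue is empty. In particular, $\widetilde T^i_0$ is the time of its first arrival. The \textbf{age} of the queue is $T^i_t=\max\{0,t-\widetilde T^i_t\}$.

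Given a profile $\p=(p_1,\ldots,p_n)\in(\Delta^{m-1})^n$, step $t=0,1,\ldots$ runs as follows, with all random draws fresh and independent.
\begin{enumerate}
\item Each queue $i$ draws a server $a_i\sim p_i$. If $\widetilde T^i_t\le t$, it sends its oldest packet there. Otherwise the draw is ignored.
\item Each server $j$ tosses a coin $\xi_j\in\{0,1\}$ with mean $\mu_j$. If $\xi_j=1$ and it has received packets, it clears an oldest one, breaking ties by any rule. Let $B^i_t$ be the indicator that queue $i$ clears a packet.
\item Each queue draws a gap $X^i_t\sim\mathrm{Geom}(\lambda_i)$, and $\widetilde T^i_{t+1}=\widetilde T^i_t+B^i_tX^i_t$.
\end{enumerate}

\begin{defn}
The system is \textbf{stable} if $T^i_t/t\to0$ almost surely for every $i$. It is \textbf{centrally feasible} if $\sum_{j=1}^k\mu_j>\sum_{i=1}^k\lambda_i$ for all $k\in[n]$.
\end{defn}

Central feasibility is the benchmark for coordinated scheduling identified in \cite{GT20}. We use it only as a definition.

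\subsection{Patient Queuing Systems}

\begin{defn}
In the \textbf{patient queuing game} $\mathcal G$, queue $i$ chooses $p_i\in\Delta^{m-1}$ and pays $c_i(\p)=\lim_{t\to\infty}T^i_t/t$. A profile is a \textbf{Nash equilibrium} if no queue can lower its cost by changing only its own distribution.
\end{defn}

Theorem \ref{thm:conv} shows that these limits exist and are deterministic.

\begin{defn}
The \textbf{price of anarchy} is the supremum of all $\eta\ge1$ such that some centrally feasible system, after its arrival rates are divided by $\eta$, has a Nash equilibrium that is not stable.
\end{defn}

\section{Long-Run Strategies}\label{sec:rates}

Fix a profile $\p$. For $S\subseteq[n]$, define
\[
w_j(S)=\mu_j\prod_{i\in S}(1-p_{ij}),\qquad
\alpha(S)=\sum_{j=1}^m\bigl(\mu_j-w_j(S)\bigr),\qquad
f(S)=\frac{\alpha(S)}{\lambda(S)}\quad(S\ne\emptyset).
\]
When all the queues of $S$ send and have priority over the others, $w_j(S)$ is the capacity of server $j$ that they leave unused, and $\alpha(S)$ is the expected number of packets they clear. As in \cite{GT21}, let $S_1$ be a minimizer of $f$ of largest cardinality if $\min f<1$, and let $S_1=[n]$ otherwise.

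\subsection{Variational Description of $c$}

For $z\in\R^n$ and independent draws $a_i\sim p_i$, put
\[
M_j(z)=\max\bigl(\{0\}\cup\{z_i:a_i=j\}\bigr),\qquad
W(z)=\sum_{j=1}^m\mu_j\,\E[M_j(z)].
\]
The function $W$ is nonnegative, subadditive and positively homogeneous, because each $M_j$ is. Also $W(\one_S)=\alpha(S)$. Our candidate for the cost vector is the unique minimizer $r=r(\p)$ over $\R^n$ of the strictly convex, coercive function
\[
\Psi(z)=W(z)+\frac12\sum_{i=1}^n\lambda_i(1-z_i)^2 .
\]
We have $r\ge0$, since raising a negative coordinate to $0$ leaves $W$ unchanged and lowers the sum. Write
\[
s_i=\lambda_i(1-r_i),\qquad g=\max_i r_i,\qquad \sigma(S)=\alpha(S)-(1-g)\lambda(S).
\]
One should think of $s_i$ as the long-run rate at which queue $i$ clears packets. We call $S$ \textbf{tight} if $\sigma(S)=0$. In particular, the empty set is tight.

\subsection{Properties of $r$}

\begin{lem}[Optimality]\label{lem:opt}
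For all $z\in\R^n$ we have $\ip zs\le W(z)$, with equality at $z=r$.
\end{lem}
\begin{proof}
By subadditivity and homogeneity of $W$, as $\epsilon\downarrow0$,
\begin{align*}
0&\le\Psi(r+\epsilon z)-\Psi(r)\le\epsilon\bigl(W(z)-\ip zs\bigr)+O(\epsilon^2),\\
0&\le\Psi(r-\epsilon r)-\Psi(r)=\epsilon\bigl(\ip rs-W(r)\bigr)+O(\epsilon^2).\qedhere
\end{align*}
\end{proof}

\begin{lem}[Level Sets]\label{lem:level}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\gamma>0$, the set $L=\{i:r_i\ge\gamma\}$ satisfies $\alpha(L)=s(L)$.
\item[(b)] We have $\sigma\ge0$, $S_1=\{i:r_i=g\}$, and $g=\max\{0,1-f(S_1)\}$. If $g>0$, then $S_1$ is tight and contains every tight set.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem:opt} with $z=\one_S$ gives, for every $S$,
\begin{equation}\label{eq:chain}
\alpha(S)\ge s(S)\ge(1-g)\lambda(S).
\end{equation}

(a) For small $\epsilon>0$, passing from $r$ to $r-\epsilon\one_L$ lowers $M_j$ by exactly $\epsilon$ if some queue of $L$ draws $j$, and leaves it unchanged otherwise. Lemma \ref{lem:opt} then gives
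\[
W(r)-\epsilon s(L)=\ip{r-\epsilon\one_L}{s}\le W(r-\epsilon\one_L)=W(r)-\epsilon\alpha(L).
\]
So $s(L)\ge\alpha(L)$, and \eqref{eq:chain} gives the reverse inequality.

(b) By \eqref{eq:chain}, $\sigma\ge0$. If $g=0$, then $r=0$ and $f\ge1$, so $S_1=[n]$. If $g>0$, let $L=\{i:r_i=g\}$. The second inequality in \eqref{eq:chain} is strict unless $S\subseteq L$, and by (a) both are equalities for $S=L$. Hence $\min f=1-g<1$, and $L$ is a minimizer containing all the others.
\end{proof}

\begin{lem}[Closure]\label{lem:closure}
If $A$ and $S$ are tight, then so is $A\cup S$. Moreover, $w_j(A\cap S)=w_j(A)$ whenever $p_{ij}>0$ for some $i\in S\setminus A$.
\end{lem}
\begin{proof}
Let $b_j=\prod_{i\in S\setminus A}(1-p_{ij})$. Since $w_j(A\cup S)=b_jw_j(A)$ and $w_j(S)=b_jw_j(A\cap S)$,
\[
0=\sigma(A)+\sigma(S)=\sigma(A\cup S)+\sigma(A\cap S)+\sum_{j=1}^m(1-b_j)\bigl(w_j(A\cap S)-w_j(A)\bigr).
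\]
Every term on the right is nonnegative, so every term is zero.
\end{proof}

\section{Asymptotic Convergence to $r$}\label{sec:conv}

We now show that $r$ is the cost vector. The point is that the expected service in a single step satisfies the statement of Lemma \ref{lem:opt}, with the current ages in place of $r$.

\begin{thm}[Almost Sure Convergence]\label{thm:conv}
For every profile $\p$ and every queue $i$, almost surely $T^i_t/t\to r_i(\p)$. That is, $c(\p)=r(\p)$.
\end{thm}
\begin{proof}
We work with the signed ages $Y^i_t=t-\widetilde T^i_t$, so queue $i$ sends exactly when $Y^i_t\ge0$. Let $\mathcal F_t$ be the history up to the start of step $t$, and let $d_i=\E[B^i_t\mid\mathcal F_t]$. Server $j$ clears at most one packet, and only from a queue that drew $j$. Hence $\sum_iz_iB^i_t\le\sum_j\xi_jM_j(z)$ for every $z$. Equality holds for $z=Y_t$, because each server picks an oldest packet, and $M_j(Y_t)=0$ if server $j$ receives none. Taking conditional expectations,
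\begin{equation}\label{eq:maxweight}
\ip zd\le W(z)\quad\text{for all }z\in\R^n,\qquad \ip{Y_t}{d}=W(Y_t).
\end{equation}

Consider the potential $V_t=\sum_i\lambda_i(Y^i_t-tr_i)^2$. The increment of $Y^i_t-tr_i$ is $1-r_i-B^i_tX^i_t$, which has conditional mean $(s_i-d_i)/\lambda_i$ and bounded conditional second moment. So, for a constant $C$ independent of $t$,
\begin{align*}
\E[V_{t+1}-V_t\mid\mathcal F_t]
&\le C+2\ip{Y_t-tr}{s-d}\\
&=C+2\bigl(\ip{Y_t}{s}-W(Y_t)\bigr)+2t\bigl(\ip rd-W(r)\bigr)\le C,
\end{align*}
where the second line uses Lemma \ref{lem:opt} and \eqref{eq:maxweight}. Since $\E[V_0]<\infty$, we get $\E[V_t]=O(t)$.

It follows that $\E\sum_{N\ge1}V_{N^2}/N^4<\infty$, so $V_{N^2}/N^4\to0$ almost surely. In other words, $\widetilde T^i_t/t\to1-r_i$ along the squares $t=N^2$. Timestamps are nondecreasing and $(N+1)^2/N^2\to1$, so the same limit holds along all $t$. Therefore $T^i_t/t\to\max\{0,r_i\}=r_i$.
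\end{proof}

\begin{rem}
Although we do not need this, $r$ agrees with the recursive algorithm of \cite[Section 3.1]{GT21}, so Theorem \ref{thm:conv} recovers all of their Theorem 4.1. Having output a set $U$, that algorithm minimizes $(\alpha(U\cup S)-\alpha(U))/\lambda(S)$ over nonempty $S\subseteq[n]\setminus U$. Suppose $U=\{i:r_i\ge\gamma\}$ with $\gamma>0$, and let $g'=\max_{i\notin U}r_i$. Then $\alpha(U\cup S)-\alpha(U)\ge s(S)\ge(1-g')\lambda(S)$. As in Lemma \ref{lem:level}(b), the next group output is therefore $\{i:r_i=g'\}$, with rate $g'$.
\end{rem}

\section{Price of Anarchy}\label{sec:poa}

We begin with the lower bound example from \cite{GT21}. Take $m=n$, all $\mu_j=1$ and all $\lambda_i=\lambda$, and let every queue mix uniformly. If one queue deviates, then $W$ does not change, by the symmetry of the servers. Hence $r$ does not change either, and the profile is a Nash equilibrium. Here $f([n])=\beta_n/\lambda$ with $\beta_n=1-(1-1/n)^n$, so the equilibrium is not stable when $\lambda>\beta_n$. Given $1\le\eta<\frac{e}{e-1}$, choose $n$ with $\eta\beta_n<1$ and $\lambda\in(\eta\beta_n,1)$. This system is centrally feasible, yet $\lambda/\eta>\beta_n$. Thus the price of anarchy is at least $\frac{e}{e-1}$.

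The matching upper bound consists of the next two statements, which are Theorem 5.1 and Corollary 5.2 of \cite{GT21}.

\begin{thm}[Main]\label{thm:main}
At every Nash equilibrium $\p$ of $\mathcal G$,
\[
f(S_1)\ge\min\left\{1,\ \min_{k\in[n]}\ \max_{x\in\R^m_{\ge0}:\ \sum_jx_j=k}\ \frac{\sum_{j=1}^m\mu_j\bigl(1-(1-x_j/k)^k\bigr)}{\sum_{i=1}^k\lambda_i}\right\}.
\]
\end{thm}

\begin{corollary}\label{cor:main}
If $\sum_{j=1}^k\mu_j>\frac{e}{e-1}\sum_{i=1}^k\lambda_i$ for all $k\in[n]$, then every Nash equilibrium is stable. The price of anarchy is exactly $\frac{e}{e-1}$.
\end{corollary}
\begin{proof}
For each $k$, spread $x$ evenly over the first $\min\{k,m\}$ servers. These have $1\le x_j\le k$, so $(1-x_j/k)^k\le1/e$ and the ratio in Theorem \ref{thm:main} exceeds $1$. Hence $f(S_1)\ge1$. Lemma \ref{lem:level}(b) gives $r=0$, and Theorem \ref{thm:conv} gives stability. The example above supplies the lower bound on the price of anarchy.
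\end{proof}

To prove the theorem, define for $i\in S_1$ the \textbf{marginal value}
\[
u_{ij}=w_j(S_1-i).
\]
This is the service that queue $i$ adds to the group $S_1$ by sending to server $j$. A queue at equilibrium need not confine itself to servers of largest marginal value, since a smaller tight set may hold it back.

\begin{example}
Let $\bm\lambda=(\frac34,\frac34)$, $\bm\mu=(1,\frac12)$, $p_1=(1,0)$ and $p_2=(\frac13,\frac23)$. The nonempty tight sets are $\{2\}$ and $S_1=\{1,2\}$. Any deviation lowers $f$ on one of these that contains the deviator, and does not affect sets avoiding the deviator. The deviator then lies in the new $S_1$ and ages faster, so $\p$ is a Nash equilibrium. Queue $2$ sends to server $1$ although $u_{21}=0<\frac12=u_{22}$. However, server $1$ is the best server for its other user, as $u_{11}=\frac23>\frac16=u_{12}$.
\end{example}

The last feature of this example holds in general, and it is all we need to know about equilibria.

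\begin{proposition}\label{prop:best}
Let $\p$ be a Nash equilibrium with $g>0$, and let $j$ be a server for which $R=\{i\in S_1:p_{ij}>0\}$ is nonempty. Then some $i\in R$ satisfies $u_{ij}\ge u_{ih}$ for all servers $h$.
\end{proposition}
\begin{proof}
Among the tight sets that do not contain all of $R$ (the empty set is one), let $A$ be maximal under inclusion. Pick any $i\in R\setminus A$. We claim that
\begin{equation}\label{eq:agree}
w_j(S-i)=u_{ij}\qquad\text{for every tight set }S\ni i.
\end{equation}
Indeed, by Lemma \ref{lem:closure}, $A\cup S$ is tight and $w_j(A\cap S)=w_j(A)$. Multiplying this equation by $\prod_{\ell\in(S\setminus A)-i}(1-p_{\ell j})$ gives $w_j(S-i)=w_j((A\cup S)-i)$. By the maximality of $A$ and Lemma \ref{lem:level}(b), we have $R\subseteq A\cup S\subseteq S_1$. The queues of $S_1\setminus R$ do not affect $w_j$, so $w_j((A\cup S)-i)=w_j(S_1-i)$, proving \eqref{eq:agree}.

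Now fix $h\ne j$, and take $0<\epsilon\le p_{ij}$ smaller than every positive value of $\sigma$. Let queue $i$ move probability $\epsilon$ from $j$ to $h$, and use primes for the new profile. By the Nash property and Theorem \ref{thm:conv}, $r'_i\ge r_i=g$, so the set $S=\{\ell:r'_\ell\ge g\}$ contains $i$. Lemma \ref{lem:level}(a), applied to the new profile, gives
\[
(1-g)\lambda(S)\ge s'(S)=\alpha'(S)=\alpha(S)+\epsilon\bigl(w_h(S-i)-w_j(S-i)\bigr).
\]
Rearranging,
\[
0\le\sigma(S)\le\epsilon\bigl(w_j(S-i)-w_h(S-i)\bigr)\le\epsilon.
\]
By the choice of $\epsilon$, the set $S$ is tight for $\p$, and so $S\subseteq S_1$. Together with \eqref{eq:agree}, the last display yields
\[
u_{ij}=w_j(S-i)\ge w_h(S-i)\ge w_h(S_1-i)=u_{ih}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g=0$, then $f(S_1)\ge1$, so assume $g>0$. Let $k=|S_1|$, and fix $x\in\R^m_{\ge0}$ with $\sum_jx_j=k$. Let $y_j=\sum_{i\in S_1}p_{ij}$ be the load that $S_1$ puts on server $j$, so that also $\sum_jy_j=k$.

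For any $i\in S_1$ and any server $j$, consider the $k$ numbers
\[
1-p_{\ell j}\quad(\ell\in S_1-i)\qquad\text{and}\qquad 1-p_{ij}+y_j-x_j .
\]
They sum to $k-x_j\ge0$, so their product is at most $(1-x_j/k)^k$. This is AM--GM if the last number is nonnegative, and otherwise the product is at most $0$. Multiplying by $\mu_j$ gives
\begin{equation}\label{eq:amgm}
w_j(S_1)+u_{ij}\,(y_j-x_j)\le\mu_j(1-x_j/k)^k .
\end{equation}

We are free to choose $i$ separately for each $j$. Define the threshold
\[
\theta=\max_{h\in[m]}\ \min_{i\in S_1}u_{ih}.
\]
If $y_j\le x_j$, choose $i$ with $u_{ij}\le\theta$, which exists by the definition of $\theta$. If $y_j>x_j$, then some queue of $S_1$ uses $j$, and Proposition \ref{prop:best} provides $i$ with $u_{ij}=\max_hu_{ih}\ge\theta$. In both cases $u_{ij}(y_j-x_j)\ge\theta(y_j-x_j)$. Since $\sum_j(y_j-x_j)=0$, summing \eqref{eq:amgm} over $j$ gives
\[
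\sum_{j=1}^mw_j(S_1)\le\sum_{j=1}^m\mu_j(1-x_j/k)^k,
\qquad\text{that is,}\qquad
\alpha(S_1)\ge\sum_{j=1}^m\mu_j\bigl(1-(1-x_j/k)^k\bigr).
\]
Finally, $\lambda(S_1)\le\sum_{i=1}^k\lambda_i$ and $x$ was arbitrary, so the theorem follows.
\end{proof}

\section{Discussion}

The proof uses each feature of the game once. Priority for older packets enters only through the equality in \eqref{eq:maxweight}. Selfishness enters only through Proposition \ref{prop:best}, which needs just that no queue of $S_1$ gains from a small shift between two servers. We have not reproved the results of \cite{GT21} on existence of equilibria and on strong stability, since the main theorem does not depend on them.

Sections \ref{sec:rates} and \ref{sec:conv} concern a fixed profile, so they apply unchanged when each queue can reach only some of the servers. The threshold $\theta$, on the other hand, requires that a queue be able to move to any server. It would be interesting to know whether a variant of the argument improves the factor $2$ of \cite{FHL22} in that setting.

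\end{document}
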